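\documentclass[oneside,article,12pt]{memoir}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\counterwithout{section}{chapter}
\setsecnumdepth{subsection}
\nobibintoc

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\fa}[1]{\texttt{#1}}
\def\AA{\mathcal{A}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\del{\partial}
\def\letbe{\coloneqq}
\def\Nloc{N^{\mathrm{loc}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\hocolim}{hocolim}

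\title{Serre's theorem and finite graphs in A-homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $A$-homotopy groups of a fixed finite graph in arbitrarily high degrees. Let $X$ be a finite, simply connected, triangle-free graph whose cubes form a cubical complex $K$. We show that the cohomology of the loop space of $K$ splits off from that of the loop space of the nerve of $X$, and that $\pi_n(K)\otimes\QQ$ embeds into $\AA_n(X)\otimes\QQ$ for all $n$. No subdivision is needed. From this we obtain a discrete version of Serre's theorem: unless $K$ is contractible, infinitely many $A$-homotopy groups of $X$ are non-trivial. This applies to the Greene sphere, to boundaries of discrete cubes and to Hasse diagrams of simplicial complexes. We also give a graph on $19$ vertices whose $A$-homotopy groups have at least exponentially growing rank. Finally, we show that every space with finitely many non-trivial homotopy groups, all of them finite, is a retract of the nerve of a finite graph.
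\end{abstract}

\tableofcontents*

\section{Introduction}

The $A$-homotopy groups $\AA_n(X)$ of a graph $X$ were defined in \cite{BKLW}, and its discrete homology groups $H_n(X)$ in \cite{BCW}. By \cite{CK24}, they are the homotopy and homology groups of a CW-complex $|N_1X|$, which is glued from the graph maps of hypercubes into $X$. Much has been learned recently about the values these invariants can take. Carranza and Kapulkin \cite{CK26} showed that graphs model all homotopy $n$-types. Wille \cite{Wille} constructed Eilenberg-MacLane graphs, and used them to realize every sequence of groups, Abelian from degree two on, as the $A$-homotopy groups of a graph.

Both results rest on gluing along cylinders that are too long to be crossed by a cube of a given dimension. A cylinder of fixed length therefore gives control over finitely many degrees, and the graphs of \cite{Wille} that are controlled in all degrees are infinite. For a given finite graph whose universal cover is not known to be contractible, very little has been available in high degrees. The standard test case is the \fa{Greene sphere} from \cite{BGJW19}, which has ten vertices. According to \cite{CK26}, its $A$-homotopy groups were known only up to degree $2$. Its fourth homology group, whose definition involves more than $6\cdot 10^{12}$ singular cubes, has only recently been reached by computer \cite{EKK}.

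In classical topology, the first general fact about high degrees is a theorem of Serre \cite{Serre}, see \cite{MN} for all primes: a finite simply connected complex that is not contractible has infinitely many non-trivial homotopy groups. Our main result is a version of this theorem for graphs. We call a graph \fa{cubulated} if it has no triangles and any two of its cubes that meet do so in a common face. Filling in the cubes of such a graph $X$ gives a cubical complex $K(X)$. All subgraphs of grids are cubulated, and so are the Greene spheres. Every finite simplicial complex is homeomorphic to $K(X)$ for some $X$, namely for its Hasse diagram.

\begin{theorem}\label{thm:main}
Let $X$ be a finite, simply connected, cubulated graph.
\begin{enumerate}
    \item For $R=\ZZ$ or $R$ a field, $H^*(\Omega K(X);R)$ is a direct summand of $H^*(\Omega|N_1X|;R)$.
    \item For every $n\geq 2$, the group $\pi_n(K(X))\otimes\QQ$ embeds into $\AA_n(X)\otimes\QQ$.
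    \item If $p$ is a prime with $\tilde H_*(K(X);\FF_p)\neq 0$, then $\AA_n(X)\otimes\FF_p\neq 0$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

In particular, for the Greene sphere and for the boundaries $\del I_m^{d+1}$ with $m,d\geq 2$, the conclusion of (3) holds at every prime. The author is not aware of any finite graph in the literature that has been shown to have infinitely many non-trivial $A$-homotopy groups.

The proof does not use excision. We triangulate a singular cube and remember only the vertices of each simplex. This is the comparison map to path homology from \cite{BGJW19}. A singular cube may wind around the whole graph, but we show that, after cancellation, only simplices lying in a single cube of $X$ remain. Triangulation respects cup products, so this gives a retraction on the level of cochain algebras, and the cochain algebra determines the cohomology of the loop space.

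The closest earlier results are additive. Greene and Jamil \cite{GJ} detect classes in $H_d(X)$ and $\AA_d(X)$ by a signed count of the faces covering one \fa{monophobic} cube. Jamil and Behrens \cite{JB} compare $H_*(X)$ with the homology of the complex obtained by filling in the cubes. They prove that the two agree in degree two, and construct non-trivial classes in higher degrees. Our cancellation result can be seen as a multiplicative refinement of their counts. For the path homology of directed Hasse diagrams, a comparison with simplicial homology is due to Grigor'yan, Muranov and Yau \cite{GMY}. The idea of deducing Serre's theorem from the homology of the loop space appears in \cite{FHLT}.

Theorem~\ref{thm:main} is an obstruction to finding finite versions of the Eilenberg-MacLane graphs of \cite{Wille}. We complement it by showing that such versions do exist up to retracts. Every space with finitely many non-trivial homotopy groups, all of them finite, is a retract of the nerve of a finite graph (Theorem~\ref{thm:finite}).

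Our results are lower bounds. We do not determine the groups $\AA_n(X)$, and we make no claim about the discrete homotopy hypothesis. We also do not decide whether a finite graph can be a $K(M,n)$ with $n\geq 2$ and $M\neq 0$.

Section 2 collects the known results that we use. In Section 3 we prove the cancellation result and construct the retraction. In Section 4 we prove Theorem~\ref{thm:main}, apply it to examples and construct the finite graphs of Theorem~\ref{thm:finite}.

\section{Preliminaries}

Nothing in this section is new. The letter $X$ denotes a simple undirected graph with vertex set $V(X)$, and $\mathsf X$ denotes a cubical set with connections. We write $[m]=\{0,\ldots,m\}$. The coefficient ring $R$ is $\ZZ$ or a field. For a space or a simplicial set $Z$, we write $S_*(Z)$ for the normalized (singular) chains. The cochains $S^*(Z;R)$ form a differential graded algebra under the Alexander-Whitney product.

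\subsection{The nerve of a graph}

A \fa{graph map} sends adjacent vertices to vertices that are adjacent or equal. Let $I_m$ be the path with vertices $[m]$, and $I_\infty$ the path with vertices $\ZZ$. In the box power $I_m^n$, two vertices are adjacent if they differ by one in exactly one coordinate and agree in the others. The subgraph $\del I_m^n$ is induced by the vertices having some coordinate equal to $0$ or $m$.

A \fa{singular $n$-cube} of $X$ is a graph map $I_1^n\to X$. The singular cubes form a cubical set with connections, the \fa{nerve} $N_1X$. The realization $|\mathsf X|$ of a cubical set is a CW-complex with one $n$-cell for each $n$-cube that is neither a degeneracy nor a connection. The reader may take the first part of the following theorem as the definition of $\AA_n$ and $H_n$.

\begin{theorem}\label{thm:nerve}
Let $X$ be a based graph.
\begin{enumerate}
    \item \textup{(\cite{CK24}, \cite{BGJW21})} There are natural isomorphisms $\AA_n(X)\cong\pi_n(|N_1X|)$ and $H_n(X)\cong H_n(|N_1X|)$.
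    \item \textup{(\cite{BKLW})} The group $\AA_1(X)$ is the fundamental group of the complex obtained from $X$ by attaching a $2$-cell along every cycle of length three or four.
\end{enumerate}
\end{theorem}

A graph is \fa{simply connected} if it is connected and $\AA_1(X)=0$. If $X$ is finite, then $|N_1X|$ has finitely many cells in each dimension. Hence all $A$-homotopy groups of a finite simply connected graph are finitely generated.

A graph $X$ is \fa{contractible} if there are graph maps $c_0,\ldots,c_k\colon X\to X$ such that $c_0$ is the identity, $c_k$ is constant, and $c_j(v)$ is equal or adjacent to $c_{j+1}(v)$ for all $j$ and $v$. In this case $|N_1X|$ is contractible. The graphs $I_1^d$ are contractible.

\subsection{Triangulating cubes}

For a permutation $\pi$ of $\{1,\ldots,n\}$ and $j\in[n]$, let
\[
    e^\pi_j\letbe e_{\pi(1)}+\cdots+e_{\pi(j)}\in\{0,1\}^n .
\]
Let $s_\pi$ be the affine simplex in $[0,1]^n$ with vertices $e^\pi_0,\ldots,e^\pi_n$. For an $n$-cube $x$ of $\mathsf X$ with characteristic map $\chi_x\colon[0,1]^n\to|\mathsf X|$, put
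\[
    \tau(x)\letbe\sum_\pi\sgn(\pi)\,\chi_x\circ s_\pi\in S_n(|\mathsf X|).
\]
This is the Eilenberg-Zilber shuffle map. Its boundary and its Alexander-Whitney diagonal are given by the usual formulas
\begin{align}
    \del\tau(x)          & =\sum_{i=1}^n(-1)^i\big(\tau(\del_i^0x)-\tau(\del_i^1x)\big),\label{eq:boundary}                                \\
    \mathrm{AW}(\tau(x)) & =\sum_{A\sqcup B=\{1,\ldots,n\}}\sgn(A,B)\;\tau(\del^0_Bx)\otimes\tau(\del^1_Ax).\label{eq:diagonal}
\end{align}
Here $\del^\varepsilon_Ax$ is the face on which the coordinates in $A$ equal $\varepsilon$, and $\sgn(A,B)$ is the sign of the shuffle. To obtain \eqref{eq:diagonal}, one sorts the terms in which $s_\pi$ is cut at its $j$-th vertex by the set $A=\{\pi(1),\ldots,\pi(j)\}$.

Let $D_*(\mathsf X)\subseteq S_*(|\mathsf X|)$ be spanned by the chains $\tau(x)$, and let $D^*(\mathsf X;R)\letbe\Hom(D_*(\mathsf X),R)$.

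\begin{lemma}\label{lem:D}
The complex $D^*(\mathsf X;R)$ is a differential graded algebra, and the restriction $S^*(|\mathsf X|;R)\to D^*(\mathsf X;R)$ is a natural quasi-isomorphism of algebras.
\end{lemma}
\begin{proof}
If $x$ is a degeneracy or a connection, then $\chi_x$ factors through a map $[0,1]^n\to[0,1]^{n-1}$ that is affine on each $s_\pi$ and identifies two consecutive vertices of it. Thus $\tau(x)=0$. For the remaining cubes, the simplices $\chi_x\circ s_\pi$ are non-degenerate and pairwise distinct. Hence their chains $\tau(x)$ form a basis of a direct summand of $S_n(|\mathsf X|)$. By \eqref{eq:boundary} and \eqref{eq:diagonal}, $D_*(\mathsf X)$ is a differential graded subcoalgebra.

The chain $\tau(x)$ represents the generator belonging to the cell $x$ in the homology of the $n$-skeleton relative to the $(n-1)$-skeleton. By induction over the skeleta, $D_*(\mathsf X)\to S_*(|\mathsf X|)$ is a quasi-isomorphism of free complexes. The claim follows by dualizing.
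\end{proof}

\subsection{Cohomology of loop spaces}

For an augmented differential graded $R$-algebra $C$, let $\Tor^C(R,R)$ denote the differential torsion product. It is functorial in $C$ and sends quasi-isomorphisms to isomorphisms.

\begin{theorem}\label{thm:EM}
Let $Z$ be a simply connected based space whose homotopy groups are finitely generated.
\begin{enumerate}
    \item \textup{(\cite{EM}, see also \cite[Chapter 7]{McC})} There is a natural isomorphism $\Tor^{S^*(Z;R)}(R,R)\cong H^*(\Omega Z;R)$.
    \item \textup{(\cite{Rector})} The Eilenberg-Moore filtration $F_0\subseteq F_1\subseteq\cdots$ of $H^*(\Omega Z;\FF_p)$ is exhaustive and consists of submodules over the Steenrod algebra. Up to a shift of degrees, $F_s/F_{s-1}$ is a subquotient of $\tilde H^*(Z;\FF_p)^{\otimes s}$.
    \item \textup{(Cartan-Serre, see \cite[Appendix]{MM})} The Hurewicz map $\pi_*(\Omega Z)\otimes\QQ\to H_*(\Omega Z;\QQ)$ is injective.
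\end{enumerate}
\end{theorem}

We say that $H^*(Z;\FF_p)$ is \fa{finitely generated over the Steenrod algebra} if finitely many classes generate it under sums, products and Steenrod operations. By the calculations of Cartan and Serre, this is the case for $Z=K(M,n)$ with $M$ a finitely generated Abelian group and $n\geq 1$. The following is the main result of \cite{CCS}.

\begin{theorem}\label{thm:CCS}
Let $F\to E\to B$ be an $H$-fibration of connected $H$-spaces. If $H^*(F;\FF_p)$ and $H^*(B;\FF_p)$ are finitely generated over the Steenrod algebra, then so is $H^*(E;\FF_p)$.
\end{theorem}

\section{A multiplicative retraction}

In this section we construct a map $K(X)\to|N_1X|$ for a finite cubulated graph $X$, and show that it has a one-sided inverse on cochain algebras.

\subsection{On cubulated graphs}

A \fa{cube of $X$} is a subgraph isomorphic to $I_1^d$ for some $d\geq 0$. In contrast to a singular cube, it is embedded.

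\begin{definition}
A graph $X$ is \fa{cubulated} if
\begin{enumerate}
    \item it contains no triangle, and
    \item for any two cubes $F$ and $G$ of $X$, the set $V(F)\cap V(G)$ is either empty or the vertex set of both a face of $F$ and a face of $G$.
\end{enumerate}
Its \fa{cube complex} $K(X)$ has one cell $[0,1]^d$ for every $d$-dimensional cube of $X$, and these cells are glued along their faces.
\end{definition}

Taking $G$ to be an edge shows that the cubes of a cubulated graph are induced subgraphs. Moreover,
\begin{equation}\label{eq:two}
    \text{two distinct vertices have at most two common neighbors,}
\end{equation}
since otherwise two squares would meet in exactly three vertices. By Theorem~\ref{thm:nerve}, a cubulated graph $X$ is simply connected if and only if $K(X)$ is.

\begin{example}\label{ex:cubulated}~
\begin{enumerate}
    \item Every subgraph of a grid $I_\infty^k$ is cubulated, because its cubes are cubes of the standard cubulation of $\mathbb R^k$. In particular, $\del I_m^{d+1}$ is cubulated. For $m\geq 2$ its cube complex is $\del[0,m]^{d+1}\cong S^d$.
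    \item Let $L$ be a finite simplicial complex with $k$ vertices. The \fa{Hasse diagram} of $L$ has the non-empty faces of $L$ as vertices, with an edge for each inclusion of codimension one. It is a subgraph of $I_1^k$, and its cubes are the intervals of the face poset. Its cube complex is the cubical barycentric subdivision of $L$, which is homeomorphic to $|L|$.
    \item For $k\geq 4$, the \fa{Greene sphere} $G_k$ consists of a cycle $a_1,b_1,a_2,b_2,\ldots,a_k,b_k$, a vertex $u$ adjacent to all $a_i$, and a vertex $w$ adjacent to all $b_i$. The graph from the introduction is $G_4$. The graph $G_k$ is bipartite. With indices modulo $k$, its squares are
          \[
              \{u,a_i,b_i,a_{i+1}\}\quad\text{and}\quad\{w,b_{i-1},a_i,b_i\}.
          \]
          Two of these meet in an edge, in a vertex or not at all, and together they form a $2$-sphere. This sphere has more than six squares, so $G_k$ contains no $3$-cube. Thus $G_k$ is cubulated and $K(G_k)\cong S^2$.
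\end{enumerate}
\end{example}

\begin{lemma}\label{lem:embedded}
Let $X$ be cubulated and $d\geq 2$. A graph map $\varphi\colon I_1^d\to X$ that is injective on every $2$-dimensional face is injective.
\end{lemma}
\begin{proof}
We use induction on $d$. Let $d\geq 3$, so that $\varphi$ is injective on all facets. Two distinct vertices with the same image are then antipodal, and we may assume that they are $(0,\ldots,0)$ and $(1,\ldots,1)$.

Consider the facets $P=\{x_1=0\}$ and $P'=\{x_2=1\}$. The cubes $\varphi(P)$ and $\varphi(P')$ share the facet $\varphi(P\cap P')$. They also share the vertex $\varphi(0,\ldots,0)$, which lies outside this facet. Hence they are equal. Let $x\in P\cap P'$. In the cube $\varphi(P)=\varphi(P')$, the vertex $\varphi(x)$ has exactly one neighbor outside $\varphi(P\cap P')$. Therefore $\varphi(x-e_2)=\varphi(x+e_1)$. This is a contradiction, as $x-e_2$ and $x+e_1$ lie in a common $2$-dimensional face.
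\end{proof}

\subsection{Cancellation of walks}

Throughout this subsection, we fix a cubulated graph $X$ and a singular cube $\sigma\colon I_1^n\to X$. A \fa{walk} is a sequence $\gamma=(v_0,\ldots,v_n)$ in which consecutive vertices are adjacent, and in particular distinct. Its \fa{coefficient} is
\[
    c_\sigma(\gamma)\letbe\sum\big\{\sgn(\pi)\;\big|\;\sigma(e^\pi_i)=v_i\text{ for all }i\in[n]\big\},
\]
where the sum has one term for each such permutation $\pi$. We call $\gamma$ \fa{essential} if $c_\sigma(\gamma)\neq 0$. The next two lemmas record the constraints imposed by the faces of $\sigma$ of dimension two and three.

\begin{lemma}\label{lem:flip}
Let $\gamma=(v_0,\ldots,v_n)$ be essential, and let $0<j<n$ with $v_{j-1}\neq v_{j+1}$. Then $v_{j-1}$ and $v_{j+1}$ have exactly one common neighbor $v_j'\neq v_j$. The walk obtained from $\gamma$ by replacing $v_j$ with $v_j'$ is essential.
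\end{lemma}
\begin{proof}
Let $P$ be the set of permutations $\pi$ with $\sigma(e_i^\pi)=v_i$ for all $i\neq j$. It is closed under composition on the right with the transposition $(j\;\,j+1)$, so the signs of its elements add up to zero.

The vertices $v_{j-1}$ and $v_{j+1}$ are distinct, and they are not adjacent since $X$ has no triangle. For $\pi\in P$, the vertex $\sigma(e_j^\pi)$ is therefore a common neighbor of them. Hence the coefficients of the walks obtained by putting the various common neighbors in position $j$ add up to zero. The claim follows from \eqref{eq:two} and $c_\sigma(\gamma)\neq 0$.
\end{proof}

We call the replacement in Lemma~\ref{lem:flip} a \fa{flip}.

For distinct non-adjacent vertices $v$ and $v'$, let $B(v,v')$ be the following bipartite graph. Its left vertices are the neighbors of $v$, and its right vertices are (disjoint copies of) the neighbors of $v'$. A left and a right vertex are joined if they are adjacent in $X$. The edges $(s,t)$ of $B(v,v')$ thus correspond to the walks $(v,s,t,v')$. By \eqref{eq:two}, all degrees in $B(v,v')$ are at most two. There is also no $4$-cycle, since its two left vertices would have its two right vertices and $v$ as common neighbors.

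\begin{lemma}\label{lem:hexagon}
Let $\gamma=(v_0,\ldots,v_n)$ be essential, and assume that $v_j$ and $v_{j+3}$ are distinct and not adjacent. Then the component of the edge $(v_{j+1},v_{j+2})$ in $B(v_j,v_{j+3})$ is a cycle of length six.
\end{lemma}
\begin{proof}
Write $B=B(v_j,v_{j+3})$ and orient its edges from left to right. Let $P$ be the set of permutations $\pi$ with $\sigma(e^\pi_i)=v_i$ for all $i\notin\{j+1,j+2\}$. It is a union of cosets of the group permuting the positions $j+1,j+2,j+3$. We order each coset cyclically, by alternately applying the two adjacent transpositions of these positions. Along this order the signs alternate, and the pairs
\[
    \big(\sigma(e^\pi_{j+1}),\sigma(e^\pi_{j+2})\big)
\]
alternately keep their second and their first entry.

Suppose that one of the six pairs of a coset is an edge $(s,t)$ of $B$. Then $t$ is neither equal nor adjacent to $v_j$, and $s$ is neither equal nor adjacent to $v_{j+3}$. As in the previous proof, the two neighboring pairs are then edges of $B$ as well. So all six pairs are edges, and they are traversed by a closed walk of length six in $B$, alternately forwards and backwards. Their signed sum is therefore a $1$-cycle of $B$, in the homological sense, which involves at most six edges.

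The coefficient $c_\sigma(\gamma)$ is the sum of the coefficients of the edge $(v_{j+1},v_{j+2})$ in these $1$-cycles. Hence this edge occurs in at least one of them. Since all degrees in $B$ are at most two, the component of the edge is a cycle of length at most six. As $B$ is bipartite and has no $4$-cycle, the length is six.
\end{proof}

\begin{theorem}[Cancellation theorem]\label{thm:cancel}
Every essential walk is contained in a cube of $X$.
\end{theorem}
\begin{proof}
Let $\gamma=(v_0,\ldots,v_n)$ be essential. We show by induction on $m$ that $v_0,\ldots,v_m$ lie in a cube. This is clear for $m=0$. Let $m<n$, and let $F$ be a cube of minimal dimension $d$ containing $v_0,\ldots,v_m$. We may assume that $v_{m+1}\notin F$. We will construct a cube of dimension $d+1$ that contains $F$ and $v_{m+1}$.

Denote the vertices of $F$ by $y_S$ for $S\subseteq\{1,\ldots,d\}$, in such a way that $y_\emptyset=v_m$. The first $m$ steps of $\gamma$ form a word in the directions $1,\ldots,d$, and by minimality every direction occurs. If two consecutive letters of this word are different, then a flip interchanges them.

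\emph{Step 1: Transporting the last edge.} Let $a_1,\ldots,a_k$ be distinct directions, and put $S_i=\{a_1,\ldots,a_i\}$. By flips, we move the last occurrence of $a_1$ to position $m$, then the last occurrence of $a_2$ to position $m-1$, and so on. This gives an essential walk containing the consecutive vertices
\[
    y_{S_k},\;y_{S_{k-1}},\;\ldots,\;y_{S_1},\;y_\emptyset,\;z_0,\qquad\text{where }z_0\letbe v_{m+1}\notin F.
\]
Suppose that $1\leq i\leq k$, and that we have an essential walk containing the consecutive vertices $y_{S_k},\ldots,y_{S_i},y_{S_{i-1}},z_{i-1}$ with $z_{i-1}\notin F$. A flip replaces $y_{S_{i-1}}$ by the other common neighbor $z_i$ of $y_{S_i}$ and $z_{i-1}$. The square $\{y_{S_i},y_{S_{i-1}},z_{i-1},z_i\}$ meets $F$ in a face that contains $y_{S_i}$ and $y_{S_{i-1}}$, but not $z_{i-1}$. Hence $z_i\notin F$, and we can continue.

We write $z(a_1,\ldots,a_i)\letbe z_i$. This vertex is adjacent to $y_{S_i}$, and it is determined by $z_{i-1}$, $S_{i-1}$ and $a_i$.

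\emph{Step 2: Independence of the order.} We claim that $z(a_1,\ldots,a_k)$ depends only on the set $S_k$. By the last sentence of Step 1 and induction on $k$, it suffices to interchange $a\letbe a_{k-1}$ and $b\letbe a_k$. Put $S=S_{k-2}$ and $z=z(a_1,\ldots,a_{k-2})$. Let $z_a$, $z_b$, $z_{ab}$ and $z_{ba}$ be the vertices obtained by appending the indicated letters to $a_1,\ldots,a_{k-2}$.

After $k-2$ of the flips in Step 1, we have an essential walk containing the consecutive vertices
\[
    y_{S\cup\{a,b\}},\;y_{S\cup\{a\}},\;y_S,\;z.
\]
The first and the last of these are distinct since $z\notin F$. They are not adjacent, since otherwise $z$ would be a third common neighbor of $y_{S\cup\{a,b\}}$ and $y_S$. In the graph $B(y_{S\cup\{a,b\}},z)$, consider the path
\[
    z_{ab},\;z_a,\;y_{S\cup\{a\}},\;y_S,\;y_{S\cup\{b\}},\;z_b,\;z_{ba}.
\]
It has six edges, and it does not backtrack because its first two and last two vertices lie outside $F$. By Lemma~\ref{lem:hexagon}, it runs inside a cycle of length six. Thus $z_{ab}=z_{ba}$, which proves the claim.

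\emph{Step 3: The new cube.} By Step 2, we have vertices $z_S\notin F$ for all $S\subseteq\{1,\ldots,d\}$, with $z_\emptyset=v_{m+1}$. For $a\notin S$, the vertices $y_S,y_{S\cup\{a\}},z_{S\cup\{a\}},z_S$ form a square. Hence
\[
    \varphi\colon I_1^{d+1}\to X,\qquad (S,0)\mapsto y_S,\quad (S,1)\mapsto z_S
\]
is a graph map that collapses no edge. If $S$ and $S'$ differ in exactly two elements, then $z_S\neq z_{S'}$, as otherwise $y_S$ and $y_{S'}$ would have a third common neighbor. Therefore $\varphi$ is injective on all edges and all $2$-dimensional faces. By Lemma~\ref{lem:embedded} it is injective, and its image is the desired cube.
\end{proof}

\subsection{Construction of the retraction}

For a set $V$, let $EV$ be the simplicial set whose $n$-simplices are all sequences $(v_0,\ldots,v_n)$ in $V$. It is contractible if $V$ is non-empty.

Let $X$ be a finite cubulated graph. For a subcomplex $L$ of $K(X)$, we put
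\[
    \Nloc(L)\letbe\bigcup_{F}N_1F\subseteq N_1X\qquad\text{and}\qquad\Delta(L)\letbe\bigcup_{F}EV(F)\subseteq EV(X),
\]
where $F$ runs through the cubes of $L$. Both constructions preserve unions. Since $X$ is cubulated, they also preserve intersections.

All spaces $|N_1F|$ are contractible. By induction over the cells, we can thus choose a map
\[
    \iota\colon K(X)\to|\Nloc(K(X))|\subseteq|N_1X|
\]
that sends the cell of each cube $F$ into $|N_1F|$.

In the other direction, the singular simplices of $|N_1X|$ whose vertices lie in $V(X)$ form a simplicial set. Passing to the sequence of vertices is a simplicial map from this simplicial set to $EV(X)$. The induced chain map restricts to a map of differential graded coalgebras
\[
    \psi\colon D_*(N_1X)\to S_*(EV(X)),\qquad\psi(\tau(\sigma))=\sum_{\gamma}c_\sigma(\gamma)\,\gamma.
\]
The sum runs over walks only, since a sequence with two equal consecutive entries is degenerate. By Theorem~\ref{thm:cancel}, the image of $\psi$ is contained in the subcoalgebra $S_*(\Delta(K(X)))$.

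\begin{proposition}\label{prop:retraction}
Let $X$ be a finite cubulated graph and $K=K(X)$. Then $\iota\colon K\to|\Nloc(K)|$ is a homotopy equivalence, and the composition of algebra maps
\[
    S^*(\Delta(K);R)\xrightarrow{\;\psi^*\;}D^*(N_1X;R)\longrightarrow D^*(\Nloc(K);R)
\]
is a quasi-isomorphism.
\end{proposition}
\begin{proof}
For every subcomplex $L$ of $K$, the maps $\iota$ and $\psi$ restrict to
\[
    \iota_L\colon L\to|\Nloc(L)|\qquad\text{and}\qquad\psi_L\colon D_*(\Nloc(L))\to S_*(\Delta(L)).
\]
We show by induction on the number of cells of $L$ that $\iota_L$ is a homotopy equivalence and $\psi_L$ is a quasi-isomorphism. This is clear if $L$ is empty. If $L$ consists of one cube and its faces, then $L$, $|\Nloc(L)|$ and $\Delta(L)$ are all contractible, and the claim follows.

Otherwise, choose a maximal cube $F$ of $L$. Let $L'$ consist of $F$ and its faces, and let $L''$ consist of all cubes of $L$ other than $F$. Then $L'$, $L''$ and $L'\cap L''$ have fewer cells than $L$. The claim for $\iota_L$ follows from the gluing lemma, and the claim for $\psi_L$ from the Mayer-Vietoris sequences and the five lemma. Finally, $\psi_K$ is a quasi-isomorphism of free complexes, so its dual is a quasi-isomorphism.
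\end{proof}

In particular, $\iota_*\colon H_n(K(X))\to H_n(X)$ is split injective for all $n$; compare \cite{GJ,JB}. What matters for us is that the splitting respects products of cochains.

\begin{theorem}[Splitting theorem]\label{thm:split}
Let $X$ be a finite, simply connected, cubulated graph. Then
\[
    (\Omega\iota)^*\colon H^*(\Omega|N_1X|;R)\to H^*(\Omega K(X);R)
\]
is split surjective.
\end{theorem}
\begin{proof}
Write $K=K(X)$ and choose a vertex as basepoint. We have a commutative diagram of augmented differential graded algebras
\[
    \begin{tikzcd}
        & S^*(\vert N_1X\vert;R)\ar[r]\ar[d] & S^*(\vert\Nloc(K)\vert;R)\ar[d]\\
        S^*(\Delta(K);R)\ar[r,"\psi^*"] & D^*(N_1X;R)\ar[r] & D^*(\Nloc(K);R).
    \end{tikzcd}
\]
The vertical maps are quasi-isomorphisms by Lemma~\ref{lem:D}, and the lower composition is one by Proposition~\ref{prop:retraction}. After applying $\Tor^{(-)}(R,R)$, the upper horizontal map therefore becomes split surjective. Both $|N_1X|$ and $|\Nloc(K)|\simeq K$ are simply connected and have finitely generated homotopy groups. The claim follows from Theorem~\ref{thm:EM}(1).
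\end{proof}

\section{The A-homotopy groups of finite graphs}

\subsection{Serre's theorem for graphs}

The following is the form of Serre's theorem that we need. The target $Z$ is not assumed to be finite-dimensional.

\begin{lemma}\label{lem:serre}
Let $K$ be a finite simply connected complex with $\tilde H_*(K;\FF_p)\neq 0$. Let $Z$ be a simply connected space with finitely generated homotopy groups. If some map $K\to Z$ induces a surjection $H^*(\Omega Z;\FF_p)\to H^*(\Omega K;\FF_p)$, then $\pi_n(Z)\otimes\FF_p\neq 0$ for infinitely many $n$.
\end{lemma}
\begin{proof}
All cohomology is taken with coefficients in $\FF_p$. Assume that there is an $m\geq 2$ with $\pi_n(Z)\otimes\FF_p=0$ for all $n>m$. These groups are then finite of order prime to $p$. Hence the Postnikov section $Z\to P_mZ$ induces an isomorphism $H^*(\Omega P_mZ)\cong H^*(\Omega Z)$. We apply Theorem~\ref{thm:CCS} successively to the $H$-fibrations
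\[
    K(\pi_j(Z),j-1)\to\Omega P_jZ\to\Omega P_{j-1}Z,\qquad 2\leq j\leq m.
\]
This shows that $H^*(\Omega Z)$ is finitely generated over the Steenrod algebra. The same then holds for its quotient $H^*(\Omega K)$.

Finitely many generators of $H^*(\Omega K)$ lie in one stage $F_s$ of the filtration from Theorem~\ref{thm:EM}(2). This stage is closed under Steenrod operations, so it generates $H^*(\Omega K)$ as a ring. It is finite-dimensional because $K$ is finite.

Let $x\in F_s$ be homogeneous of positive degree. If both $p$ and the degree are odd, then $x^2=0$. Otherwise, all powers $x^{p^k}$ are obtained from $x$ by Steenrod operations. They then lie in $F_s$, and so vanish for large $k$. Thus the graded commutative algebra $H^*(\Omega K)$ is generated by finitely many nilpotent elements, and is finite-dimensional.

Let $a$ and $b$ be maximal with $H^a(K)\neq 0$ and $H^b(\Omega K)\neq 0$. By assumption $a>0$. In the Serre spectral sequence of the path fibration of $K$, the term $E_2^{a,b}=H^a(K)\otimes H^b(\Omega K)$ is non-zero, and no differential can enter or leave it. This contradicts the contractibility of the path space.
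\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Theorem~\ref{thm:split}. For (2), consider the commutative square given by the Hurewicz maps of the loop spaces:
\[
    \begin{tikzcd}
        \pi_n(K(X))\otimes\QQ\ar[r,"\iota_*"]\ar[d] & \AA_n(X)\otimes\QQ\ar[d]\\
        H_{n-1}(\Omega K(X);\QQ)\ar[r] & H_{n-1}(\Omega\vert N_1X\vert;\QQ).
    \end{tikzcd}
\]
The left map is injective by Theorem~\ref{thm:EM}(3), and the lower map by Theorem~\ref{thm:split}. Hence $\iota_*$ is injective. Part (3) follows from Theorem~\ref{thm:split} and Lemma~\ref{lem:serre}, applied to $\iota$.
\end{proof}

A finite simply connected complex that is acyclic modulo every prime is contractible. We thus obtain the following statement.

\begin{corollary}[Serre's theorem for graphs]
Let $X$ be a finite, simply connected, cubulated graph. If $K(X)$ is not contractible, then $\AA_n(X)\neq 0$ for infinitely many $n$. In particular, this holds for the Hasse diagram of every finite simplicial complex that is simply connected and not contractible.
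\end{corollary}

\subsection{On discrete spheres}

\begin{corollary}
Let $X$ be a Greene sphere $G_k$ with $k\geq 4$, or a graph $\del I_m^{d+1}$ with $m,d\geq 2$.
\begin{enumerate}
    \item For every prime $p$, there are infinitely many $n$ with $\AA_n(X)\otimes\FF_p\neq 0$.
    \item If $X=G_k$ or $X=\del I_m^3$, then the Hopf map generates an infinite cyclic direct summand of $\AA_3(X)$.
    \item If $d$ is even, then $\AA_{2d-1}(\del I_m^{d+1})$ is infinite.
\end{enumerate}
\end{corollary}
\begin{proof}
By Example~\ref{ex:cubulated}, the graph $X$ is cubulated and $K(X)$ is a sphere of dimension at least two. Parts (1) and (3) follow from Theorem~\ref{thm:main}, as $\pi_{2d-1}(S^d)$ is infinite for even $d$.

For (2), recall that $\Omega S^2\simeq S^1\times\Omega S^3$. Hence there is a class in $H^2(\Omega S^2;\ZZ)$ that takes the value $1$ on the adjoint of the Hopf map $\eta$. By Theorem~\ref{thm:split}, this class lifts to $H^2(\Omega|N_1X|;\ZZ)$. Evaluating the lift defines a homomorphism $\AA_3(X)\to\ZZ$ that sends $\iota_*(\eta)$ to $1$.
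\end{proof}

In \cite{CK26}, $A$-homotopy groups of $\del I_m^{d+1}$ are computed in a range of degrees that depends on $m$. The statements above already hold for $m=2$.

\begin{corollary}
Let $X$ be the graph on $19$ vertices obtained by joining two copies of $G_4$ at one vertex. Then $\AA_n(X)$ is infinite for every $n\geq 2$. More precisely, for $n\geq 1$ and with $\mu$ the M\"obius function,
\[
    \operatorname{rank}\AA_{n+1}(X)\;\geq\;\frac1n\sum_{d\mid n}\mu(d)\,2^{n/d}\;\sim\;\frac{2^n}{n}.
\]
\end{corollary}
\begin{proof}
A cube has no cut vertex, so every cube of $X$ lies in one of the two copies. Thus $X$ is cubulated and $K(X)\cong S^2\vee S^2$. By Hilton's theorem \cite{Hilton}, $\pi_{n+1}(S^2\vee S^2)$ has one summand $\pi_{n+1}(S^{n+1})$ for each basic product of weight $n$ in two letters. The number of these is the displayed sum, and it is positive. The claim follows from Theorem~\ref{thm:main}(2).
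\end{proof}

\subsection{Construction of finite graphs containing $K(M,n)$}

For a non-trivial finite Abelian group $M$, the space $K(M,n)$ has cohomology in arbitrarily high degrees. It is therefore not a retract of a finite complex. We show that finite graphs behave differently in this respect. The construction is a variant, for simplicial sets, of the graphs used in \cite{BKLW} to describe how the simplices of a complex share faces.

\begin{construction}
Let $Z$ be a simplicial set and $\ell\geq 1$. The graph $\Gamma_\ell(Z)$ has as vertices all $\ell$-simplices of $Z$, including the degenerate ones. Two distinct simplices $x$ and $y$ are adjacent if $d_ix=d_iy$ for some $i\in[\ell]$. This defines a functor from simplicial sets to graphs.
\end{construction}

\begin{lemma}\label{lem:simplex}
For the standard simplex $\Delta^k$, the graph $\Gamma_\ell(\Delta^k)$ is contractible.
\end{lemma}
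\begin{proof}
Its vertices are the sequences $x_0\leq\cdots\leq x_\ell$ in $[k]$, and two of them are adjacent if they differ in exactly one entry. For $0\leq j\leq\ell+1$, let $c_j$ replace the first $j$ entries by $0$. The maps $c_j$ form a contraction.
\end{proof}

\begin{lemma}\label{lem:zigzag}
Let $n\geq 1$ and $\ell\geq(n+1)2^n$. There is a space $W(Z)$ together with maps
\[
    |Z|\xleftarrow{\;\mathrm{ev}\;}W(Z)\xrightarrow{\;q\;}|N_1\Gamma_\ell(Z)|,
\]
all natural in $Z$, such that $q$ induces bijections on $\pi_i$ for all $i\leq n$ and all basepoints.
\end{lemma}
\begin{proof}
Let $\mathsf L$ be the following cubical set. A $k$-cube is a singular cube $\sigma\colon I_1^k\to\Gamma_\ell(Z)$ together with a label in $[\ell]\cup\{*\}$ for every edge $\{u,v\}$ of $I_1^k$. We require $d_i\sigma(u)=d_i\sigma(v)$ if the label is $i\in[\ell]$, and $\sigma(u)=\sigma(v)$ if the label is $*$. Cubical operators act by pulling back the labels, and collapsed edges receive the label $*$.

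Forgetting the labels gives a map $\mathsf L\to N_1\Gamma_\ell(Z)$. It has the right lifting property with respect to the inclusion of the boundary of the standard $k$-cube, for every $k$. For $k\leq 1$ this is the definition of $\Gamma_\ell(Z)$, and for $k\geq 2$ all edges lie in the boundary. Hence the map is a trivial fibration, and its realization is a homotopy equivalence.

For $\emptyset\neq S\subseteq[\ell]$, let $\mathsf L^S\subseteq\mathsf L$ consist of the cubes that use no label from $S$. Then $\mathsf L^S=\bigcap_{j\in S}\mathsf L^{\{j\}}$. Let $\Delta^S$ be the face of $\Delta^\ell$ spanned by $S$, and put
\[
    W(Z)\letbe\bigcup_{S}|\mathsf L^S|\times|\Delta^S|\;\subseteq\;|\mathsf L|\times|\Delta^\ell|.
\]
This is the homotopy colimit of the diagram of intersections of the subcomplexes $|\mathsf L^{\{j\}}|$. Its projection onto their union is therefore a homotopy equivalence. A cube of dimension at most $n+1$ has at most $(n+1)2^n\leq\ell$ edges, so it misses one of the $\ell+1$ labels in $[\ell]$. The union thus contains the $(n+1)$-skeleton of $|\mathsf L|$. It follows that the composition $q\colon W(Z)\to|\mathsf L|\to|N_1\Gamma_\ell(Z)|$ has the required property.

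It remains to define $\mathrm{ev}$. The vertices of a cube of $\mathsf L^S$ are $\ell$-simplices of $Z$, and they all have the same restriction to $\Delta^S$. For $(y,t)\in|\mathsf L^S|\times|\Delta^S|$, choose any vertex $x\in Z_\ell$ of the open cell containing $y$, and let $\mathrm{ev}(y,t)$ be the image of $t$ under $x\colon|\Delta^\ell|\to|Z|$. This depends on neither $x$ nor $S$. It is continuous on each piece $|\mathsf L^S|\times|\Delta^S|$, since the restriction of $x$ to $\Delta^S$ is locally constant in $y$.
\end{proof}

\begin{theorem}[Finite Eilenberg-MacLane graphs up to retracts]\label{thm:finite}
Let $Y$ be a connected CW-complex with finitely many non-trivial homotopy groups, all of them finite. Then there is a finite graph $X$ such that $Y$ is a retract of $|N_1X|$ up to homotopy.
\end{theorem}
\begin{proof}
Let $Z$ be a minimal Kan complex with $|Z|\simeq Y$. It has one vertex, and for $k\geq 1$ at most $|\pi_k(Y)|$ of its $k$-simplices have the same boundary. Hence every set $Z_k$ is finite. Choose $n\geq 1$ with $\pi_i(Y)=0$ for all $i>n$. Put $\ell=(n+1)2^n$ and $X=\Gamma_\ell(Z)$, which is a finite graph.

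We take homotopy colimits over the category of simplices $\Delta^k\to Z$. Lemma~\ref{lem:zigzag} then gives a commutative diagram
\[
    \begin{tikzcd}
        \hocolim\vert\Delta^k\vert\ar[d,"\simeq"'] & \hocolim W(\Delta^k)\ar[l]\ar[r]\ar[d] & \hocolim\vert N_1\Gamma_\ell(\Delta^k)\vert\ar[d,"s"]\\
        \vert Z\vert & W(Z)\ar[l,"\mathrm{ev}"']\ar[r,"q"] & \vert N_1X\vert.
    \end{tikzcd}
\]
By Lemma~\ref{lem:simplex}, the spaces $|N_1\Gamma_\ell(\Delta^k)|$ are contractible. The source of $s$ is therefore equivalent to the classifying space of the category of simplices, and hence to $Y$. By Lemma~\ref{lem:zigzag}, the spaces $W(\Delta^k)$ are $n$-connected. Thus both upper horizontal maps induce bijections on $\pi_i$ for $i\leq n$.

The map $q$ becomes an equivalence after applying the Postnikov section $P_n$. We can hence define
\[
    r\colon|N_1X|\longrightarrow P_n|N_1X|\simeq P_nW(Z)\xrightarrow{\;P_n(\mathrm{ev})\;}P_n|Z|\simeq Y.
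\]
By the diagram, $r\circ s$ induces bijections on $\pi_i$ for all $i\leq n$. The higher homotopy groups of its source and target vanish, so $r\circ s$ is a weak equivalence. This exhibits $Y$ as a retract of $|N_1X|$ up to homotopy.
\end{proof}

\end{document}
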